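\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand\Con{\operatorname{Con}}
\newcommand\Princ{\operatorname{Princ}}
\newcommand\con{\operatorname{con}}
\newcommand\Dist{\operatorname{Dist}}
\newcommand\tuple[1]{\langle #1\rangle}
\newcommand\set[1]{\{#1\}}
\newcommand\ZZ{\mathbb Z}
\newcommand\NN{\mathbb N}
\newcommand\cA{\mathcal A}
\newcommand\cB{\mathcal B}
\newcommand\cD{\mathcal D}
\newcommand\cR{\mathcal R}
\renewcommand\phi{\varphi}

\begin{document}
\title[Principal congruence representability by algebras]
{Principal congruence representability by algebras is highly undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

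\begin{abstract}
In 2013, G.~Gr\"atzer asked for a description of the ordered sets $\Princ(A)$ formed by the principal congruences of algebras $A$. A finite ordered set with zero is always of this form if it has one maximal element, and never if it has two. We prove that for three maximal elements the question is $\Sigma^1_1$-complete, while its variant for finite algebras is equivalent to the halting problem. Thus no arithmetical, or even hyperarithmetical, condition characterizes the finite ordered sets $\Princ(A)$, and one of them is represented by a countable algebra but by no finite or computable one. The same completeness results hold for representing a subset of a finite Boolean lattice by the principal congruences of an algebra with this congruence lattice.
\end{abstract}

\subjclass{08A30, 06B10, 03D35}
\keywords{Principal congruence, congruence lattice, ordered set, simultaneous representation, undecidability, analytical hierarchy.}
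\maketitle

\section{Introduction and the main result}\label{sec:intro}

Algebras in this paper have finitary operations and arbitrary signatures, and they may be infinite. For elements $x,y$ of an algebra $A$, the least congruence collapsing them is denoted by $\con(x,y)$. These \emph{principal congruences}, including $\con(x,x)=0$, form an ordered subset $\Princ(A)$ of the congruence lattice $\Con(A)$. By Gr\"atzer and Schmidt~\cite{GS}, the lattices $\Con(A)$ are exactly the algebraic lattices; in particular, every finite lattice occurs. Gr\"atzer~\cite[Problems 10--12]{G13} started the search for a similar description of $\Princ(A)$, both as an ordered set and as a subset of $\Con(A)$.

\begin{definition}
A finite ordered set $P$ is \emph{representable} if $P\cong\Princ(A)$ for some algebra $A$. If $Q$ is a subset of a finite lattice $D$, then the pair $\tuple{Q,D}$ is \emph{representable} if there are an algebra $A$ and an isomorphism $\Con(A)\to D$ that maps $\Princ(A)$ onto $Q$. In both cases we say \emph{finitely representable} if $A$ can be chosen finite.
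\end{definition}

Most of the earlier work concerns the case where $A$ is a lattice. Gr\"atzer~\cite{G13} represented every finite bounded ordered set by a finite lattice, and Cz\'edli~\cite{Cz16} described $\Princ(L)$ for countable lattices $L$. Pairs were studied by Gr\"atzer and Lakser~\cite{GL} and by Gr\"atzer~\cite{G17}. Our starting point is Cz\'edli~\cite{CzFull} and its companion~\cite{CzAlg}. They prove, for a finite distributive lattice $D$, that all subsets containing $0$, $1$, and the join-irreducible elements are representable if and only if $D$ is planar with at most one join-reducible coatom. Here it makes no difference whether finite lattices or arbitrary algebras are used. For a single subset and arbitrary algebras, \cite{CzAlg} gives a sufficient condition. It also shows that the three-element ordered set with zero and two maximal elements is not representable. A note in~\cite{G13} mentions an unpublished manuscript of P\'alfy and Quackenbush on these problems, which we have not seen.

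The results above leave open which finite ordered sets are representable. Our main goal is to determine the complexity of this question. A set $M$ of finite objects will be called \emph{$\Sigma^1_1$-complete} if it is $\Sigma^1_1$ and every $\Sigma^1_1$ set $E\subseteq\NN=\set{0,1,\dots}$ has a disjunctive truth-table reduction to $M$. This means that an algorithm turns $n$ into a finite list such that $n\in E$ if and only if some member of the list is in $M$. The same convention applies to $\Sigma^0_1$, the class of computably enumerable sets.

\begin{theorem}[Main Theorem]\label{thm:main}
The following hold for finite ordered sets with a least element.
\begin{enumerate}[\upshape(i)]
\item Those with exactly one maximal element are finitely representable, and those with exactly two are not representable.
\item Among those with exactly three maximal elements, the representable ones form a $\Sigma^1_1$-complete set.
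\item Among those with exactly three maximal elements, the finitely representable ones form a $\Sigma^0_1$-complete set.
\end{enumerate}
\end{theorem}

Part (i) is essentially contained in \cite{G13} and \cite{CzAlg}; it shows that three is the least possible number in (ii) and (iii). Part (ii) rules out every characterization by arithmetical conditions, whether decidable or not. It also shows that simple ordered sets can require complicated algebras.

\begin{corollary}\label{cor:main}
There is a finite ordered set that is represented by a countable algebra but by no hyperarithmetical algebra, in particular by no finite or computable one. Furthermore, no computable function of $|P|$ bounds the size of the smallest algebra representing a finitely representable ordered set $P$.
\end{corollary}

A recent preprint~\cite{OAI} states that it is undecidable whether a finite lattice is the congruence lattice of a finite algebra. That is a different problem, and we do not use the result. The algebras we construct have Boolean congruence lattices, and the difficulty lies in deciding which congruences are principal.

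\subsection*{Outline}
Section~\ref{sec:spaces} states our second theorem and introduces spaces with set-valued distances. Section~\ref{sec:plan} explains the construction informally. Section~\ref{sec:anch} encodes conditions on spaces by ordered sets, and Section~\ref{sec:circ} brings these conditions into a convenient form. Sections~\ref{sec:read} and~\ref{sec:build} simulate Turing machines. The proofs are completed in Section~\ref{sec:last}.

\section{Spaces and our second goal}\label{sec:spaces}

Our construction also settles the complexity of the problem of pairs.

\begin{theorem}\label{thm:pairs}
Among the pairs $\tuple{Q,D}$ in which $D$ is a finite Boolean lattice, the representable ones form a $\Sigma^1_1$-complete set, and the finitely representable ones form a $\Sigma^0_1$-complete set.
\end{theorem}

The subsets $Q$ in our proof do not contain $1_D$, and we make no claim about representability by lattices. Our basic tool is a lattice-valued distance, as in Pudl\'ak's proof~\cite{Pud} of the Gr\"atzer--Schmidt theorem. We write $2^I$ for the lattice of all subsets of $I$.

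\begin{definition}
Let $I$ be a finite set of \emph{coordinates}. An \emph{$I$-space} is a nonempty set $X$ with a symmetric map $d\colon X^2\to2^I$ such that, for all $x,y,z\in X$,
\begin{enumerate}[(S1)]
\item $d(x,y)=\emptyset$ if and only if $x=y$, and $d(x,z)\subseteq d(x,y)\cup d(y,z)$;
\item there is a \emph{direct path} from $x$ to $y$, that is, a sequence $x=x_0,\dots,x_n=y$ in which every $d(x_j,x_{j+1})$ is a one-element subset of $d(x,y)$.
\end{enumerate}
The range of $d$ is denoted by $\Dist(X)$. We say that $x$ and $y$ \emph{agree on} $i$ if $i\notin d(x,y)$.
\end{definition}

By (S1), agreement on $i$ is an equivalence. Hence points can be regarded as $I$-tuples, with $d(x,y)$ the set of coordinates in which they differ. An $I$-space is also a $K$-space for $K\supseteq I$, and its projection to $I'\subseteq I$ is an $I'$-space. Two $I$-spaces can be \emph{glued} by identifying a point of one with a point of the other. If $o$ is the common point, we let $d(x,y)=d(x,o)\cup d(o,y)$ for $x,y$ on different sides, and we obtain an $I$-space again. An \emph{$i$-edge} is a two-point space with distance $\set i$.

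We note that in every space,
\begin{equation}\label{eq:split}
\parbox{10cm}{each $q\in\Dist(X)$ with $|q|\ge2$ is the disjoint union of nonempty sets $d(u,x)$ and $d(u,y)$ for some points $u,x,y$.}
\end{equation}
Indeed, take a direct path between two points at distance $q$. Let $x$ be its first point, $y$ its first point with $d(x,y)=q$, and $u$ the predecessor of $y$.

The next lemma is the Boolean case of a result of Quackenbush and Wolk~\cite{QW}.

\begin{lemma}\label{lem:alg}
Let $X$ be an $I$-space such that $\Dist(X)$ contains all singletons. Then $\tuple{\Dist(X),2^I}$ is represented by a unary algebra on $X$.
\end{lemma}

\begin{proof}
For $i\in I$ and $x,u,v\in X$ with $d(u,v)=\set i$, take the operation that sends the points agreeing with $x$ on $i$ to $u$, and all other points to $v$. These operations do not increase distances. Hence $\theta_q=\set{\tuple{x,y}:d(x,y)\subseteq q}$ is a congruence for every $q\subseteq I$, and $q\mapsto\theta_q$ is an order embedding. If $i\in d(x,y)$, then $\con(x,y)$ contains every pair at distance $\set i$. By (S2), it follows that the congruence generated by a set of pairs is $\theta_q$, where $q$ is the union of their distances.
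\end{proof}

\section{From machines to ordered sets, an informal approach}\label{sec:plan}

This section only motivates the proofs. The axiom (S2) asks for paths between points that are already present, so it is not clear that restrictions on distances can force infinitely many points. We achieve this by arranging the points around a circle. If some coordinate values occur together at two places less than half a turn apart, then (S2) makes them occur together at all places in between. So a value that occurs at three evenly spaced places occurs everywhere.

Suppose that $z_{k-1}$ and $z_k$ occur everywhere and meet at some place. There they determine a value $z_{k+1}$. The restrictions make $z_{k+1}$ accompany $z_k$ a third of a turn forward, and accompany $z_{k-1}$ a third of a turn backward. Thus $z_{k+1}$ occurs everywhere, and the process goes on. No \emph{pair} of these values has to occur everywhere. This matters, since otherwise all the $z_k$ would accumulate in one point.

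Two such sequences carry the pairs $\tuple{a_n,b_n}$ and $\tuple{a_n,b_{2n}}$ around the circle. This lets us compare the $n$-th letter of a word with the $2n$-th, which suffices to check a computation. Finally, the finiteness of paths forces a nondeterministic machine to visit a given state infinitely often.

Many of our restrictions are functional dependencies, and the circle plays the role of inclusion dependencies. The undecidability of this combination in database theory, see Chandra and Vardi~\cite{CV}, guided the construction.

\section{Anchored spaces}\label{sec:anch}

\begin{definition}
A \emph{specification} consists of a finite set $I$, a finite nonempty set $F$ of \emph{anchors}, and families $\cB,\cB_f,\cB_{fg}\subseteq2^I$ for distinct $f,g\in F$. We require that $\cB_{fg}=\cB_{gf}$ and that $\cB$ contain $\emptyset$ and all singletons. A \emph{model} is an $I$-space $X$ with points $o_f$, $f\in F$, such that
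\[
d(x,y)\in\cB,\qquad d(o_f,x)\in\cB_f,\qquad d(o_f,o_g)\in\cB_{fg}
\]
for all $x,y\in X$ and all distinct $f,g\in F$.
\end{definition}

\begin{lemma}\label{lem:poset}
From a specification one can compute a finite set $\widehat K$ and a finite list of subsets of $2^{\widehat K}$, each containing $\emptyset$ and having exactly three maximal members, with the following properties.
\begin{enumerate}[\upshape(a)]
\item If the specification has a (finite) model, then $\tuple{P,2^{\widehat K}}$ is (finitely) representable for some $P$ on the list.
\item If some $P$ on the list is (finitely) representable as an ordered set, then the specification has a (finite) model.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Pi=F\times\set{1,2}$. For distinct $\pi=\tuple{f,i}$ and $\pi'=\tuple{g,j}$ in $\Pi$, put $\cB_\pi=\cB_f$, and let $\cB_{\pi\pi'}$ be $\cB_{fg}$ if $f\ne g$ and $\set\emptyset$ if $f=g$. Using new coordinates, define
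\[
H=I\cup\Pi,\qquad K=H\cup\set{\gamma,\mu_1,\mu_2}\cup\set{\gamma_q:q\subseteq H},\qquad \widehat K=K\cup\set{\alpha,\beta}.
\]
We call $\mu_1$ and $\mu_2$ \emph{markers}, and we abbreviate $q\cup\set k$ to $qk$. A pair $\tuple{R,Q}$ is \emph{admissible} if it satisfies the following conditions.
\begin{enumerate}[({A}1)]
\item $\emptyset\in R\subseteq Q\subseteq2^K$, and $R$ contains $K$ and all the sets $K\setminus\set k$.
\item If $q\in Q$ and $q\subseteq H$, then $q\cap I$ belongs to $\cB$, to $\cB_\pi$ for all $\pi\in q\cap\Pi$, and to $\cB_{\pi\pi'}$ for all distinct $\pi,\pi'\in q\cap\Pi$.
\item If $q\in Q$, $q\subseteq H$, and $|q|\ge2$, then $q$ is the disjoint union of nonempty sets $q'$ and $q''$ such that $\set{\gamma_q},\,q'\gamma_q,\,q''\gamma_q\in R$.
\item If $r\in R$ contains $\gamma$ but no marker, then $r\subseteq H\gamma$.
\item If $q\in Q$ and $\gamma\in q\subseteq H\gamma$, then $|q\cap\Pi|\le1$.
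\item For every $\pi\in\Pi$, some $r\in R$ satisfies $\set{\gamma,\pi}\subseteq r\subseteq H\gamma$.
\end{enumerate}
Our list consists of the sets
\[
P(R,Q)=Q\cup\set{r\alpha:r\in R}\cup\set{r\beta:r\in R}\cup\set{\set{\alpha,\beta}}
\]
with $\tuple{R,Q}$ admissible. Their maximal members are $K\alpha$, $K\beta$, and $\set{\alpha,\beta}$.

To prove (a), let $X$ be a model. Glue a $\pi$-edge to $o_f$ for every $\pi=\tuple{f,i}\in\Pi$, and call the resulting $H$-space $X_1$. Its distances satisfy the conclusion of (A2). Take a new point $o$ and glue the following to it.
\begin{itemize}
\item A $\gamma$-edge, whose other end is glued to a copy of $X_1$ at a point of $X$.
\item For each $q\in\Dist(X_1)$ with $|q|\ge2$, a $\gamma_q$-edge, whose other end is glued to a further copy of $X_1$ at the point $u$ given by \eqref{eq:split}.
\item For each of the sets $L=K$ and $L=K\setminus\set k$, a \emph{tail} of edges glued end to end with labels $\mu,k_1,\mu,k_2,\dots,\mu,k_m$. Here $\mu$ is a marker in $L$ and $L=\set{\mu,k_1,\dots,k_m}$.
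\end{itemize}
Alternating the labels with a fixed one is a device from \cite{CzAlg,CzFull}. It ensures that a nonempty distance from a new point of a tail is a singleton or contains a marker.

Let $Q$ be the set of distances of the space so obtained, and let $R$ be the set of distances from $o$. A member of $Q$ contained in $H$ is a distance of $X_1$ or a singleton, which gives (A2) and (A3). The tails give (A1). A member of $Q$ as in (A5) is $\set\gamma$ or a distance from $o$ to the first copy of $X_1$, and so are the members of $R$ in (A4). This gives (A4) and (A5), while the new ends of the $\pi$-edges in that copy give (A6). Finally, glue an $\alpha$-edge and a $\beta$-edge to $o$. The set of distances becomes $P(R,Q)$ and contains all singletons, so Lemma~\ref{lem:alg} applies.

To prove (b), let $P=P(R,Q)\cong\Princ(A)$, and let $d(x,y)\in P$ correspond to $\con(x,y)$. We do not know (S1) yet, but we do know that
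\begin{equation}\label{eq:equiv}
\text{for every }p\in P,\text{ the relation }d(x,y)\subseteq p\text{ is an equivalence on }A.
\end{equation}
Taking $p=K\beta$ and $p=K\alpha$, we see that agreement on $\alpha$ and agreement on $\beta$ are equivalences. The classes given by $p=\set{\alpha,\beta}$ will be called \emph{clusters}. Points of different clusters agree on $\alpha$ or on $\beta$.

Pick $y,y'$ with $d(y,y')=\set{\alpha,\beta}$, and let $Z$ be their cluster. Every point outside $Z$ is of one of two kinds: it agrees with $y$ on $\beta$ and with $y'$ on $\alpha$, or the other way round. Suppose that both kinds occur, say at $x$ and $x'$. Points of different kinds are at distance $\set{\alpha,\beta}$, so $A\setminus Z$ is a single cluster. Any two of its points agree on both or on neither of $\alpha$ and $\beta$. The same holds in $Z$, since we can repeat the argument with $x,x'$ in place of $y,y'$. This contradicts $\set\alpha\in P$.

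Hence, interchanging $y$ and $y'$ if necessary, we may assume that $A\setminus Z$ is contained in the set $B$ of all points that agree with $y$ on $\beta$ and with $y'$ on $\alpha$. Distances within $B$ belong to $Q$. For $x\in B$, we have $d(x,y)=\rho(x)\alpha$ with $\rho(x)\in R$. Apply \eqref{eq:equiv} on $B\cup\set y$ to the sets $(K\setminus\set k)\alpha$. It follows that (S1) holds in $B$ and that
\begin{equation}\label{eq:rho}
\rho(x)\mathbin\triangle\rho(x')\subseteq d(x,x')\subseteq\rho(x)\cup\rho(x')\qquad\text{for all }x,x'\in B.
\end{equation}

Every nonempty $r\in R$ is a value of $\rho$. Indeed, take $x,z$ with $d(x,z)=r\alpha$. They are neither both in $Z$ nor both in $B$, so we may assume that $x\in B\setminus Z$ and $z\in Z$. Since $z$ agrees with $x$, and hence with $y$, on $\beta$, we have $d(z,y)\subseteq\set\alpha$. Now \eqref{eq:equiv}, applied to $r\alpha$ and to $\rho(x)\alpha$, gives $\rho(x)=r$.

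For $\pi\in\Pi$, choose $y_\pi\in B$ such that $\rho(y_\pi)$ is as in (A6). By (A5), $\rho(y_\pi)\cap\Pi=\set\pi$. If $\pi\ne\pi'$, then \eqref{eq:rho} gives $\set{\pi,\pi'}\subseteq d(y_\pi,y_{\pi'})\subseteq H\gamma$, and (A5) shows that $\gamma\notin d(y_\pi,y_{\pi'})$. So all the $y_\pi$ agree on $\gamma$ and on the markers. Let $X$ consist of the points of $B$ that agree with them on these three coordinates. By \eqref{eq:rho}, (A4), and (A5), every $x\in X$ satisfies $\gamma\in\rho(x)\subseteq H\gamma$ and $|\rho(x)\cap\Pi|\le1$. In particular, the distances within $X$ are subsets of $H$.

We prove (S2) for $x,x'\in X$ by induction on the size of $q=d(x,x')$. Let $|q|\ge2$. By (A3), there are $u,v,v'\in B$ at which $\rho$ takes the values $\set{\gamma_q}$, $q'\gamma_q$, and $q''\gamma_q$, respectively. By \eqref{eq:rho}, $q\subseteq d(v,v')$, whence
\[
\con(x,x')\le\con(v,v')\le\con(v,u)\vee\con(u,v').
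\]
Thus, using \eqref{eq:rho} again, there is a sequence from $x$ to $x'$ in $A$ in which each consecutive distance is a subset of $q'\gamma_q$ or of $q''\gamma_q$. Such steps preserve $\alpha$, $\beta$, $\gamma$, and the markers, so the sequence stays in $X$. Therefore each consecutive distance is a subset of $q'$ or of $q''$, and the induction hypothesis applies.

So $X$ is an $H$-space. Project it to $I$. By (A2), the points $y_{\tuple{f,1}}$ and $y_{\tuple{f,2}}$ have the same image, which we take as $o_f$. Condition (A2) also yields the requirements on $\cB$ and $\cB_{fg}$. Finally, for $x\in X$ and $f\in F$, some $\pi=\tuple{f,i}$ is not in $\rho(x)$. Then $\pi\in d(x,y_\pi)$, and (A2) gives $d(x,y_\pi)\cap I\in\cB_f$. We have obtained a model, which is finite if $A$ is.
\end{proof}

\section{Circular systems}\label{sec:circ}

Let $N=104$. The elements of the cycle $\ZZ_N$ are called \emph{stations}. An arc $[t,t']=\set{t,t+1,\dots,t'}$ is \emph{short} if it has at most $51$ stations. The intersection of two short arcs is empty or a short arc.

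In this section, coordinates from a set $S$ are called \emph{sorts}, and every \emph{value} has a single sort. A \emph{face} is a set of values of pairwise distinct sorts. An $S$-tuple is identified with the face of its entries.

\begin{definition}
A \emph{circular system} consists of the following finite data:
\begin{itemize}
\item a set $S$ of sorts, a subset $S_*\subseteq S$, and a station $t_*$;
\item \emph{rules} $\tuple{t,t',\cA}$, where $t\ne t'$, the arc $[t,t']$ is short, and $\cA\subseteq2^S$;
\item \emph{seeds} $\tuple{t,\phi}$, where $t$ is a station and $\phi$ is a face of formal values.
\end{itemize}
Let $Y_t$, $t\in\ZZ_N$, be $S$-spaces of tuples. A face \emph{occurs at} $t$ if it is contained in a member of $Y_t$, and its \emph{support} is the set of stations at which it occurs. The $Y_t$ form a \emph{realization} if the following hold.
\begin{enumerate}[(R1)]
\item A face that occurs at both ends of a short arc occurs throughout this arc.
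\item For every rule $\tuple{t,t',\cA}$ and all $x\in Y_t$ and $y\in Y_{t'}$, the set of sorts on which $x$ and $y$ agree belongs to $\cA$.
\item The formal values can be replaced by values of the same sorts so that, for every seed $\tuple{t,\phi}$, the face $\phi$ occurs at $t$.
\item Some member of $Y_{t_*}$ has no value of a sort in $S_*$ in common with any member of $Y_{t_*-1}\cup Y_{t_*+1}$.
\end{enumerate}
A realization is \emph{strong} if every support is empty, a short arc, or $\ZZ_N$. This property implies (R1).
\end{definition}

\begin{lemma}\label{lem:circ}
From a circular system one can compute a specification with the following properties.
\begin{enumerate}[\upshape(a)]
\item If the system has a (finite) strong realization, then the specification has a (finite) model.
\item If the specification has a (finite) model, then the system has a (finite) realization.
\end{enumerate}
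\end{lemma}

\begin{proof}
The elements of the cycle $\ZZ_{2N}$ are called \emph{positions}; station $t$ corresponds to position $2t$. Take new coordinates $C=\set{\kappa_i:i\in\ZZ_N}$ and label the edge $\set{u,u+1}$ of this cycle by $\kappa_u$, the subscript being read modulo $N$. Let $\delta(u,u')$ be the set of labels on a shortest arc between $u$ and $u'$. The two edges with a given label cut the cycle into halves, and this label is in $\delta(u,u')$ if and only if $u$ and $u'$ lie in different halves. Hence $\delta$ satisfies (S1). If $\emptyset\ne\delta(u,u')\ne C$, then the only other pair at this distance is $\set{u+N,u'+N}$.

To tell these two pairs apart, take a new coordinate $\eta_\varrho$ for every rule $\varrho$. Let $I$ consist of $S$, $C$, and the $\eta_\varrho$. We take an anchor $u$ at every position $u$, an anchor at position $2t$ for every seed $\tuple{t,\phi}$, and an anchor $*$ at position $2t_*$. The families of the specification consist of all $q\subseteq I$ that meet the relevant conditions below.
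\begin{enumerate}[(1)]
\item For $\cB$ and every rule $\varrho=\tuple{t,t',\cA}$: if $q\cap C=\delta(2t,2t')$ and $\eta_\varrho\notin q$, then $S\setminus q\in\cA$.
\item For $\cB_u$: $q\cap C=\delta(u,u')$ for some $u'$.
\item For $\cB_{2t}$ and every rule $\varrho=\tuple{t,t',\cA}$: if $q\cap C$ is $\emptyset$ or $\delta(2t,2t')$, then $\eta_\varrho\notin q$.
\item For $\cB_*$: if $q\cap C=\delta(2t_*,2t_*\pm2)$, then $S_*\subseteq q$.
\item For $\cB_{fg}$: $q\cap C$ is the $\delta$-distance of the positions of $f$ and $g$. If $f$ and $g$ come from seeds, then $q$ contains no sort of a formal value common to these seeds.
\end{enumerate}

To prove (a), take a strong realization. For each rule $\varrho=\tuple{t,t',\cA}$, extend the tuples by the coordinate $\eta_\varrho$. It has one fixed value at all stations of $[t,t']$, and a separate value at each of the other stations. Every support is still empty, a short arc, or $\ZZ_N$. Let $Z_{2t}$ be the extended $Y_t$. Let $Z_{2t+1}$ consist of all tuples obtained from members of $Z_{2t}\cup Z_{2t+2}$ by replacing some entries, possibly none, with new values, one for each coordinate, that are used at no other position. Each $Z_{2t+1}$ satisfies (S2), because two of its tuples become equal if we make these replacements, one at a time, wherever they differ. Put
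\[
X=\set{\tuple{u,z}:z\in Z_u},\qquad d(\tuple{u,z},\tuple{u',z'})=\delta(u,u')\cup d(z,z').
\]

We check (S2) for $u\ne u'$. The face $\psi=z\cap z'$ contains none of the new values of the odd positions. So it occurs at an odd position if and only if it occurs at one of the two neighbors. Hence the positions at which $\psi$ occurs form the whole cycle or an arc with at most $103$ positions. In both cases they include a shortest arc from $u$ to $u'$. For each edge of this arc, a tuple containing $\psi$ at its even end also belongs to its odd end. Joining these tuples by direct paths within the $Z_v$, we get a direct path in $X$.

Thus $X$ is an $I$-space. Choose the anchors at their positions, using (R3) and (R4) for the seeds and for $*$. Conditions (2)--(5) are clear. Two points as in (1) lie at positions $2t,2t'$ or $2t+N,2t'+N$. The latter correspond to distinct stations outside $[t,t']$, where $\eta_\varrho$ has different values. So (1) follows from (R2).

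To prove (b), take a model and put $\tau(x,y)=d(x,y)\cap C$. A point $x$ is \emph{at position} $u$ if $\tau(x,o_u)=\emptyset$. It is \emph{on the edge} $u$ if $\tau(x,o_u)\subseteq\set{\kappa_u}$, or equivalently, if $\tau(x,o_{u+1})\subseteq\set{\kappa_u}$. By (5), points at positions $u$ and $u'$ have $\tau$-distance $\delta(u,u')$. So the only positions that a point on the edge $u$ can have are $u$ and $u+1$.

Let $d(x,y)$ be a singleton. If $x$ is at position $u$, then (2) shows that $y$ is on the edge $u-1$ or $u$. Suppose that $x$ is on the edge $u$ but at no position. Then $y$ is also on this edge. Otherwise
\[
\tau(y,o_u)=\tau(y,o_{u+1})=\set{\kappa_u,\kappa}\quad\text{with }\kappa\ne\kappa_u,
\]
and (2) would give $\kappa=\kappa_{u+1}$ for the anchor $u$ but $\kappa=\kappa_{u-1}$ for the anchor $u+1$. Consequently, on a direct path starting at a position, any two successively visited positions are equal or adjacent.

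Let $Y_t$ be the projection to $S$ of the set of points at position $2t$. It is an $S$-space, since a direct path between two such points stays at this position. If $[t,t']$ is short, a direct path from position $2t$ to position $2t'$ changes no coordinate in $C\setminus\delta(2t,2t')$. So it can visit only positions of the arc $[2t,2t']$, and hence it visits all of them. This gives (R1). Conditions (1) and (3) give (R2), condition (5) gives (R3), and (4) gives (R4).
\end{proof}

\section{Reading a computation from a realization}\label{sec:read}

\begin{definition}
A \emph{doubling system} $\cD$ consists of a finite alphabet $\Lambda$, a letter $\lambda_0$, a relation $\cR\subseteq\Lambda^4$, and two disjoint subsets of $\Lambda$, whose members are called \emph{opening} and \emph{middle} letters. A \emph{solution} on $\NN$ or on $\ZZ$ is a sequence $(w_n)$ of letters with $w_0=\lambda_0$ and
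\[
\tuple{w_n,w_{n+1},w_{2n},w_{2n+1}}\in\cR\quad\text{for all }n.
\]
A solution on $\NN$ is \emph{fair} if no opening letter is followed by middle letters only. A solution on $\ZZ$ is \emph{tame} if there is a possibly empty family of finite intervals $[m,m']$ with $m<m'$, called \emph{segments}, such that
\begin{itemize}
\item any two segments are at distance at least $10$;
\item $w_n$ is opening if and only if $n$ is the first element of a segment;
\item $w_n$ is middle if and only if $n$ is an interior element of a segment.
\end{itemize}
\end{definition}

A nondeterministic Turing machine is \emph{recurrent} if it has an infinite computation on the blank tape that visits a designated state infinitely often. By Harel, Pnueli, and Stavi~\cite{HPS}, see also Harel~\cite{Har}, the set of recurrent machines is $\Sigma^1_1$-complete under many-one reductions. The simulation below is of the kind used for tilings of the hyperbolic plane; compare Robinson~\cite{Rob}.

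\begin{lemma}\label{lem:TM}
\leavevmode
\begin{enumerate}[\upshape(a)]
\item From a deterministic machine one can compute a doubling system without opening and middle letters as follows. If the machine halts on the blank tape, there is a periodic solution on $\ZZ$. Otherwise, no solution on $\NN$ is eventually periodic.
\item From a nondeterministic machine one can compute a doubling system as follows. If the machine is recurrent, there is a tame solution. Otherwise, there is no fair solution.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that the tape has cells $0,1,\dots$, that the head never tries to move left from cell $0$, and that it stays in place in the first step. So the $k$-th configuration is described by the cells $0,\dots,k$, and the head is not on cell $k$ if $k\ge1$. The \emph{symbol} of a cell records its content, whether it is cell $0$, and, if the head is there, the state and the instruction to be executed. The legal updates of a symbol depend only on this symbol and its two neighbors.

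We intend to put cell $i$ of the $k$-th configuration at place $2^{k+1}-2^{k-i}$, and fillers at the other positive places. Then this configuration occupies $[2^k,2^{k+1})$, and the symbol at $n$ is updated at $2n$. The alphabet consists of $\lambda_0$, a letter $\dagger$, and the \emph{live} letters $\tuple{\xi^-,\xi,\xi^+}$. The \emph{entry} $\xi$ is a symbol or a filler, and $\xi^-,\xi^+$ stand for the nearest symbols to the left and to the right. The relation $\cR$ expresses the following.
\begin{itemize}
\item The letter $\dagger$ is followed by $\dagger$ or $\lambda_0$. The letter $\lambda_0$ is followed by a live letter with an initial symbol as entry and a blank cell as $\xi^-$. A live letter is followed by a live letter consistent with the meaning of $\xi^\pm$; it may also be followed by $\dagger$ if its entry has a halting state.
\item If $w_n$ and $w_{2n}$ are live, then the entry of $w_{2n}$ is a filler if that of $w_n$ is, and it is a legal update of the entry of $w_n$ otherwise.
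\item If $w_n$ and $w_{2n+1}$ are live, then the entry of $w_{2n+1}$ is a blank cell if the entry of $w_{n+1}$ is a symbol of cell $0$, and it is a filler otherwise.
\end{itemize}
By our assumptions, neighbors belonging to another configuration have no effect on updates. Induction on $k$ shows that a solution on $\NN$ lists the configurations of a computation in the intended way until a halting state appears.

For (a), suppose that a halting state first appears at place $h$. Continue with $\dagger$ up to place $p-1$, where $p>2h+1$, and repeat with period $p$. This is a solution on $\ZZ$. If the machine does not halt, then cell $0$ appears exactly at the powers of $2$, so no solution on $\NN$ is eventually periodic.

For (b), forbid $\dagger$ after live letters, so that solutions on $\NN$ describe infinite computations. Attach to every letter other than $\dagger$ one of the tags $O,M,E_1,\dots,E_{10}$, with $\lambda_0$ tagged $O$. The permitted successions of tags are
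\[
O\to M,\quad M\to M,\quad M\to E_1,\quad E_i\to E_{i+1}\ (i<10),\quad E_{10}\to O,
\]
and $E_1$ is permitted only on entries with the designated state. The tags $O$ and $M$ define the opening and middle letters. In a fair solution, $E_1$ occurs infinitely often, so the machine is recurrent. Conversely, a recurrent computation can be tagged with infinitely many $E_1$. Putting $\dagger$ at the negative places, we get a tame solution whose segments run from an $O$ to the next $E_1$.
\end{proof}

Next, we associate a circular system $\Gamma(\cD)$ with a doubling system $\cD$. Integers $k$ will be called \emph{times}. The station $t(k)$ depends only on $k$ modulo $99$; we put $t(k)=k$ for $0\le k\le49$ and $t(k)=k+5$ for $50\le k\le98$. These stations are \emph{ordinary}. The remaining ones, $T_i=49+i$ for $1\le i\le5$, are the \emph{test stations}. The arc $[t(k),t(k+33)]$ has at most $39$ stations, so it is short. The sorts are
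\[
a[r],\quad b[r],\quad c[r],\quad a[r,\lambda],\quad b[r,\lambda],\quad e^j,\quad z^j[k],
\]
where $r\in\ZZ_{10}$, $\lambda\in\Lambda$, $j\in\set{1,2}$, and $k\in\ZZ_{990}$. Let
\[
S^j_n=\set{e^j}\cup\set{a[n+i],\,b[jn+i]:i=0,1,2},\qquad S^j(k)=S^j_{\lfloor k/99\rfloor}.
\]
We describe the rules in words; $s\Rightarrow s'$ means that agreement on $s$ implies agreement on $s'$. They are imposed for all $j$, $k$, and $r$.
\begin{enumerate}[(E1)]
\item Between $t(k)$ and $t(k+33)$: $z^j[k-1]\Rightarrow z^j[k]$.
\item Between $t(k-33)$ and $t(k)$: $z^j[k-2]\Rightarrow z^j[k]$.
\item Between $t(k)$ and $t(k+1)$: $z^j[k]\Rightarrow s$ for every $s\in S^j(k)$.
\end{enumerate}
\begin{enumerate}[(T1)]
\item Between $T_1$ and $T_2$ for even $r$, and between $T_4$ and $T_5$ for odd $r$: $a[r]\Rightarrow a[r+1]$ and $b[r]\Rightarrow b[r+1]$.
\item Between $T_2$ and $T_4$: agreement on $a[r]$ implies agreement on $a[r,\lambda]$ for exactly one $\lambda$. We then say that $a[r]$ \emph{reads} $\lambda$. The same is required for $b[r]$ and the $b[r,\lambda]$. Moreover:
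\begin{itemize}
\item if $a[r]$ reads an opening or middle letter, there is agreement on $c[r]$;
\item if there is agreement on $e^1,a[r],b[r]$, then $a[r]$ and $b[r]$ read the same letter;
\item if there is agreement on $e^2,a[r],a[r+1],b[2r],b[2r+1]$, then the letters read by the last four sorts form a quadruple in $\cR$.
\end{itemize}
\item Between $T_2$ and $T_3$ for even $r$, and between $T_3$ and $T_4$ for odd $r$: agreement on $c[r]$ implies agreement on $a[r,\lambda]$ for exactly one $\lambda$. If this $\lambda$ is opening, there is agreement on $c[r+1]$. If it is middle, there is agreement on $c[r-1]$ or on $c[r+1]$.
\end{enumerate}
The formal values are $z^j_0,z^j_1,a_0,b_0,\ell_0$, of sorts $z^j[0],z^j[1],a[0],b[0],a[0,\lambda_0]$, respectively. The seeds place
\begin{itemize}
\item each of $\set{z^j_0}$ and $\set{z^j_1}$ at every station;
\item $\set{z^j_0,z^j_1}$ at $t(1)$ and $t(2)$, and $\set{z^j_0,a_0,b_0}$ at $t(0)$;
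\item $\set{a_0,\ell_0}$ at $T_2$ and $T_4$.
\end{itemize}
Finally, $t_*=T_3$ and $S_*=\set{c[r]:r\in\ZZ_{10}}$.

\begin{lemma}\label{lem:sound}
If $\Gamma(\cD)$ has a realization, then $\cD$ has a fair solution. If the realization is finite, this solution is eventually periodic.
\end{lemma}

\begin{proof}
We start with an observation. Suppose that a value $v$ occurs at $t$ and $t'$, and that any $x\in Y_t$ and $y\in Y_{t'}$ containing $v$ agree on exactly one sort from a given set. Then
\begin{equation}\label{eq:read}
\text{this sort and the common value do not depend on $x$ and $y$.}
\end{equation}
Indeed, direct paths between tuples containing $v$ keep $v$. A single step changes one sort only, so it cannot turn a one-element set of agreements into a different one.

Fix $j$ and omit it from the notation for now. We find values $z_k$ of sort $z[k]$ such that, for all $k\ge1$,
\begin{equation}\label{eq:engine}
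\parbox{9cm}{$z_{k-1}$ and $z_k$ each occur at every station, and the face $\set{z_{k-1},z_k}$ occurs at $t(k)$ and at $t(k+1)$.}
\end{equation}
For $k=1$, this is given by the seeds. Assume it for $k$. Take a tuple at $t(k+1)$ containing $z_{k-1}$ and $z_k$, and let $z_{k+1}$ be its value of sort $z[k+1]$. Since $z_k$ occurs at $t(k+34)$, rule (E1) shows that $\set{z_k,z_{k+1}}$ occurs there. By (R1), this face occurs at $t(k+2)$ too. Since $z_{k-1}$ occurs at $t(k-32)$, rule (E2) shows that $z_{k+1}$ occurs there. The stations $t(k-32)$, $t(k+1)$, and $t(k+34)$ cut the cycle into three short arcs. Hence $z_{k+1}$ occurs everywhere, and the induction is complete.

By (E3), all tuples at $t(k)$ and $t(k+1)$ that contain $z_k$ have the same values of the sorts in $S^j(k)$. By \eqref{eq:engine}, the faces so obtained for $k$ and $k+1$ agree on their common sorts. Hence the $99$ times $k$ with $\lfloor k/99\rfloor=n$ give the same face $\omega^j_n$. It occurs at all ordinary stations and so, by (R1), everywhere. Since $\omega^j_n$ and $\omega^j_{n+1}$ agree on their common sorts, there are sequences $(a^j_n)$ and $(b^j_n)$ such that $\omega^j_n$ consists of a value of sort $e^j$ and
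\[
a^j_n,\ a^j_{n+1},\ a^j_{n+2},\qquad b^j_{jn},\ b^j_{jn+1},\ b^j_{jn+2}.
\]
The seeds give $a^j_0=a_0$ and $b^j_0=b_0$. Any two consecutive terms of one of these sequences occur together at all test stations, so by (T1) each term determines the next. Thus the sequences do not depend on $j$, and we write $a_n$ and $b_n$. In a finite realization, $(a_n)$ is eventually periodic.

By (T2) and \eqref{eq:read}, the value $a_n$ determines a letter $w_n$ and a value $\ell_n$ of sort $a[n,w_n]$, which lies in every tuple at $T_2$ or $T_4$ containing $a_n$. Likewise, $b_n$ determines a letter. Applying (T2) to tuples containing $\omega^1_n$, we see that this letter is also $w_n$. Tuples containing $\omega^2_n$ give $\tuple{w_n,w_{n+1},w_{2n},w_{2n+1}}\in\cR$, and the last seed gives $w_0=\lambda_0$. So $(w_n)$ is a solution, and it is eventually periodic in the finite case.

Suppose, for a contradiction, that $w_m$ is opening and $w_n$ is middle for all $n>m$. Let $n\ge m$. By (T2), there is a value $c_n$ of sort $c[n]$ that lies in every tuple at $T_2$ or $T_4$ containing $a_n$. By (R1), the face $\set{c_n,\ell_n}$ occurs at $T_3$. Choose a tuple $g_n$, at $T_2$ if $n$ is even and at $T_4$ if $n$ is odd, that contains $a_n$, $a_{n+1}$, and, if $n>m$, also $a_{n-1}$. Then $g_n$ contains $\ell_n$, $c_n$, $c_{n+1}$, and, if $n>m$, also $c_{n-1}$.

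Let $x\in Y_{T_3}$ contain $c_n$. By \eqref{eq:read}, the letter that (T3) assigns to $x$ and $g_n$ is $w_n$. Hence $x$ contains $c_{n+1}$, or else $n>m$ and $x$ contains $c_{n-1}$. So a tuple at $T_3$ that contains one of $c_m,c_{m+1},\dots$ contains two of them, of different sorts. After one step of a path, it still contains one. By (S2), \emph{every} tuple at $T_3$ contains some $c_n$. Since all the $c_n$ occur at $T_2$, this contradicts (R4).
\end{proof}

\section{Constructing a realization}\label{sec:build}

\begin{lemma}\label{lem:build}
If $\cD$ has a tame solution, then $\Gamma(\cD)$ has a strong realization. If this solution is periodic and has no segments, the realization can be chosen finite.
\end{lemma}

\begin{proof}
Let $(w_n)$ be the solution. We take values $a_n$, $b_n$, and $z^j_k$ of sorts $a[n]$, $b[n]$, and $z^j[k]$ for all integers $n$ and $k$, and a value $c_n$ of sort $c[n]$ for every $n$ in a segment. We also take one value of each of the sorts $e^j$, $a[r,\lambda]$, and $b[r,\lambda]$, denoted like the sort itself. The values $a[r,\lambda]$ and $b[r,\lambda]$ are the \emph{letter values}. All values other than the $z^j_k$ form the \emph{load}. Put
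\[
W^j_n=\set{e^j}\cup\set{a_{n+i},\,b_{jn+i}:i=0,1,2},\qquad W^j(k)=W^j_{\lfloor k/99\rfloor},
\]
and write $z^j_\sigma=\set{z^j_l:l\in\sigma}$ for $\sigma\subseteq\ZZ$.

In the periodic case, fix a period $p\ge100$ divisible by $10$. We then read the subscripts of $a_n$ and $b_n$ modulo $p$, and those of $z^j_k$ modulo $99p$. The construction is invariant under the corresponding translations, and the ranges of subscripts considered below are too short to wrap around. So one argument covers both cases.

For every station $t$ we shall define a family $\Psi_t$ of faces. We obtain $Y_t$ by filling each missing sort of each face with a new value, the \emph{blank} of this sort at $t$. Different stations have different blanks. Call a family of faces \emph{connected} if filling it in this way gives an $S$-space.

Suppose that some implications $v\to v'$ between values are given, and that some rank function strictly increases along them. A face is \emph{closed} if it contains $v'$ whenever it contains $v$ and $v\to v'$. We claim that
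\begin{equation}\label{eq:closed}
\parbox{9.5cm}{if a nonempty family of faces contains all subsets of its members, then its closed members form a connected family.}
\end{equation}
Indeed, let $\phi$ and $\phi'$ be closed. Deleting the elements of $\phi\setminus\phi'$ in order of increasing rank, we pass from $\phi$ to $\phi\cap\phi'$ through closed faces, and similarly for $\phi'$.

\smallskip
\emph{The ordinary stations.} A set $\sigma\subseteq\ZZ$ is \emph{central at time} $k$ if $\sigma\cup\set k$ has diameter at most $3$. It is \emph{present at time} $k$ if it is central at $k$ or it is a subset of one of the sets
\begin{gather*}
\set{l-1,l}\ \text{ with }l\le k\le l+33,\qquad \set{l-2,l}\ \text{ with }l-33\le k\le l,\\
\set{k+29,k+31,k+33}.
\end{gather*}
For an ordinary station $t$, let $\Delta_t$ consist of the following faces, where $j\in\set{1,2}$ and $k$ ranges over the times with $t(k)=t$:
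\begin{itemize}
\item all singletons $\set{z^j_l}$, and all subsets of the sets $W^j_n\cup W^j_{n+1}$;
\item the faces $z^j_\sigma$ with $\sigma$ present at $k$;
\item the faces $z^j_\sigma\cup\phi$ with $\sigma$ central at $k$ and $\phi\subseteq W^j(k-1)\cup W^j(k)$.
\end{itemize}
For the same $j$ and $k$, we impose the implications
\begin{gather*}
z^j_{k-2}\to z^j_k,\qquad z^j_{k-1}\to z^j_k,\qquad z^j_{k-34}\to z^j_{k-33},\qquad z^j_{k+31}\to z^j_{k+33},\\
z^j_{k-1}\to v\ \text{ for }v\in W^j(k-1),\qquad z^j_k\to v\ \text{ for }v\in W^j(k).
\end{gather*}
Let $\Psi_t$ be the family of closed members of $\Delta_t$. Give rank $2$ to the load, rank $1$ to $z^j_k$ and $z^j_{k\pm33}$, and rank $0$ to the other values. Then \eqref{eq:closed} shows that $\Psi_t$ is connected.

The closure of every member of $\Delta_t$ is again in $\Delta_t$. To see this, note that the load implies nothing, and that a singleton which implies something is present at the relevant time. So let $\sigma$ be present at $k$. It lies in $[k-34,k+33]$, so only the implications for this $k$ can apply.
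\begin{itemize}
\item If $\sigma$ meets $\set{k-2,k-1,k}$, then it is central at $k$, and so is $\sigma\cup\set k$. The closure adds only $z^j_k$ and values in $W^j(k-1)\cup W^j(k)$.
\item If $k-34\in\sigma$, then the closure has the subscripts $k-34$ and $k-33$ only.
\item If $k+31\in\sigma$, then the subscripts of the closure lie in $\set{k+29,k+31,k+33}$.
\end{itemize}
In the remaining cases the face is already closed. Hence the faces without blanks that occur at $t$ are exactly the members of $\Delta_t$.

\smallskip
\emph{The test stations.} We first define families $\Phi_1,\dots,\Phi_5$ of faces within the load. For $\varepsilon\in\set{0,1}$, consider the following implications, as far as the values in them exist:
\begin{gather*}
a_n\to a_{n+1},\qquad b_n\to b_{n+1},\qquad c_n\to c_{n\pm1}\qquad\text{for }n\equiv\varepsilon\pmod2,\\
a_n\to c_n,\qquad a_n\to a[n,w_n],\qquad c_n\to a[n,w_n],\qquad b_n\to b[n,w_n]\qquad\text{for all }n.
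\end{gather*}
For a rank function, put the $a_n$ and $b_n$ first, the $c_n$ next, and the letter values last; within each of the first two groups, parity $\varepsilon$ comes first. In the closure of $W^j_n\cup W^j_{n+1}$,
\begin{equation}\label{eq:ranges}
\parbox{9cm}{the subscripts of $a$, $b$, and $c$ lie in $[n,n+4]$, $[jn,jn+5]$, and $[n-1,n+5]$, respectively.}
\end{equation}
So this closure is a face. For each $r$, it has at most one value $a[r,\lambda]$ and at most one value $b[r,\lambda]$. Let $\Phi_1=\Phi_2$ consist of all closed subsets of these closures for $\varepsilon=0$, and define $\Phi_4=\Phi_5$ in the same way for $\varepsilon=1$. These families are connected by \eqref{eq:closed}.

The \emph{windows} of a segment $[m,m']$ are the faces
\[
V_k=\set{c_n:k\le n\le\min(k+9,m')}\qquad(m\le k\le m'+1).
\]
The last one is empty; we count $\emptyset$ as a window even if there are no segments. The family of all windows is connected. Indeed, the step from $V_n$ to $V_{n+1}$ changes only the sort $c[n]$. If $k\le n<k'$, then $V_k$ has a value of this sort with subscript at most $n$, and this value is not in $V_{k'}$. So $V_k,V_{k+1},\dots,V_{k'}$ is a direct path. Windows of different segments are disjoint, and they are joined by a direct path through $\emptyset$.

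Let $\Phi_3$ consist of the faces $\phi\cup V$ such that $V$ is a window, $\phi$ is any face within the load that has no $c_n$, and $\phi$ contains all letter values if $V\ne\emptyset$. This family is connected as well. Given two members, start from one with a nonempty window if there is such a member; move the window first, and then change $\phi$ one sort at a time. By \eqref{eq:ranges}, the values $c_n$ in a member of $\Phi_2\cup\Phi_4$ come from one segment and fit in a window. Hence
\begin{equation}\label{eq:nested}
\text{every member of $\Phi_2\cup\Phi_4$ is contained in a member of $\Phi_3$.}
\end{equation}

The test stations lie between the times $99n+49$ and $99n+50$; we call such a pair of times a \emph{gap}. Let $\Psi_{T_i}$ consist of
\begin{itemize}
\item the faces $z^j_\sigma$ such that $|\sigma|\le1$ or $\sigma$ is present at both times of some gap;
\item the faces $z^j_\sigma\cup\phi$ such that $\phi\in\Phi_i$ and $\sigma$ is central at both times of some gap, the case $\sigma=\emptyset$ being included.
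\end{itemize}
To join two members by a direct path, first delete the $z$-values that are not common. If the load parts differ, then one of the members is of the second type, so the remaining $\sigma$ is central at both times of a gap, and we can follow a direct path in $\Phi_i$; note that $\emptyset\in\Phi_i$. Then add the missing $z$-values. Thus $\Psi_{T_i}$ is connected.

\smallskip
\emph{The supports.} A face with a blank occurs at one station at most. Every other face that occurs somewhere is of the form $z^j_\sigma\cup\phi$ with $\phi$ in the load. By \eqref{eq:nested}, the test stations at which it occurs form an arc, if there are any. There are three cases.

First, let $\sigma=\emptyset$. If $\phi$ is contained in some $W^j_n\cup W^j_{n+1}$, it occurs everywhere. Otherwise, it occurs only at test stations.

Second, let $\phi=\emptyset$. If $|\sigma|=1$, the face occurs everywhere. If $|\sigma|\ge2$, the set of times at which $\sigma$ is present is
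\[
\begin{array}{ll}
[l-3,\,l+33]&\text{if }\sigma=\set{l-1,l},\\{}
[l-33,\,l+1]&\text{if }\sigma=\set{l-2,l},\\
\set{l-33}&\text{if }\set{l-4,l}\subseteq\sigma\subseteq\set{l-4,l-2,l},\\{}
[\max\sigma-3,\,\min\sigma+3]&\text{otherwise.}
\end{array}
\]
This is an interval of at most $37$ times. The face occurs at the test stations exactly if this interval contains a gap. So its support is an arc of at most $42$ stations.

Third, let $\sigma$ and $\phi$ be nonempty. The times at which $\sigma$ is central form an interval $E$ of at most seven times. The ordinary stations at which the face occurs are the $t(k)$ with $k\in E$ and $\phi\subseteq W^j(k-1)\cup W^j(k)$. These $k$ form an interval, since $W^j$ changes at most once in this range. If $E$ contains no gap, the face occurs at no test station. If $E$ contains the gap $\set{99n+49,99n+50}$, then $W^j(k-1)\cup W^j(k)=W^j_n$ throughout $E$. In this case the face occurs at all stations of $E$ and all test stations if $\phi\subseteq W^j_n$, and only at test stations otherwise.

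So every support is empty, a short arc, or the whole cycle.

\smallskip
\emph{The rules and the seeds.} Tuples at different stations share only the common values of their underlying faces. The rules (E1)--(E3) and (T1) hold because the corresponding implications were imposed at both of their stations.

Consider faces at $T_2$ and $T_4$. If they share $a_n$, then they share $a[n,w_n]$ and no other $a[n,\lambda]$, and they share $c_n$ if it exists. If they share $b_n$, then $b[n]$ reads $w_n$ in the same way. Suppose that they also share $e^j$. By \eqref{eq:ranges}, common values $a_n$ and $b_{n'}$ satisfy $-8\le n'-jn\le5$. Hence $n'\equiv jn\pmod{10}$ implies $n'=jn$, and $n'\equiv jn+1\pmod{10}$ implies $n'=jn+1$. Likewise, a common value of sort $a[n+1]$ is $a_{n+1}$. Since $(w_n)$ is a solution, (T2) follows.

For (T3), let a face at $T_3$ share $c_n$ with a face at $T_2$ for even $n$, or at $T_4$ for odd $n$. The former contains all letter values. The latter contains $a[n,w_n]$, no other $a[n,\lambda]$, and whichever of $c_{n-1}$ and $c_{n+1}$ exist. A window containing the first value of a segment contains the second. A window containing an interior value contains one of its neighbors, because the only one-element window of $[m,m']$ is $\set{c_{m'}}$. This proves (T3).

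The seeds are satisfied by the values with the same names and $\ell_0=a[0,\lambda_0]$. The tuple at $T_3$ that consists of blanks satisfies (R4). In the periodic case we have used finitely many values, so the realization is finite.
\end{proof}

\section{Deriving the Main Theorem}\label{sec:last}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:pairs}]
A finite ordered set with a least element and one maximal element is bounded, so it is $\Princ(L)$ for a finite lattice $L$ by \cite{G13}. If $\Princ(A)$ were finite with exactly two maximal elements, then $A^2$ would be the union of two proper equivalences, which is impossible. This proves Theorem~\ref{thm:main}(i).

For the upper bounds, we may replace the operations of an algebra by its unary polynomials without changing its congruences. There are finitely many sets of unary operations on a finite set, so finite representability is $\Sigma^0_1$. Now let $A$ be any algebra with $\Princ(A)$ finite. Each relation
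\[
\tuple{u,v}\in\con(x_1,y_1)\vee\dots\vee\con(x_n,y_n)
\]
is witnessed by finitely many elements and unary polynomials. Start from a generating pair for each principal congruence, and close under such witnesses and under the polynomials chosen. In countably many steps we obtain a countable unary algebra of countable signature, on which these relations are the same as in $A$. It has the same ordered set of principal congruences and the same semilattice of finitely generated congruences, up to a common isomorphism. That a code of such an algebra represents a given finite ordered set, or a given pair, is an arithmetical condition. Hence representability is $\Sigma^1_1$.

For the lower bounds, take a machine and its doubling system $\cD$ from Lemma~\ref{lem:TM}. Apply Lemma~\ref{lem:circ} to $\Gamma(\cD)$, and Lemma~\ref{lem:poset} to the resulting specification. This computes a finite list of subsets $P\subseteq2^{\widehat K}$, each with a least element and exactly three maximal elements.

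Let the machine be nondeterministic. If it is recurrent, then $\cD$ has a tame solution. By Lemmas~\ref{lem:build}, \ref{lem:circ}(a), and~\ref{lem:poset}(a), some $\tuple{P,2^{\widehat K}}$ is representable, and then so is $P$. Conversely, if some $P$ is representable, then Lemmas~\ref{lem:poset}(b), \ref{lem:circ}(b), and~\ref{lem:sound} give a fair solution, so the machine is recurrent. This proves both $\Sigma^1_1$-completeness statements.

Let the machine be deterministic. The finite versions of the same lemmas show that if it halts, then some $\tuple{P,2^{\widehat K}}$ is finitely representable. They also show that if some $P$ is finitely representable, then $\cD$ has an eventually periodic solution on $\NN$, so the machine halts. This proves both $\Sigma^0_1$-completeness statements.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
We have seen that a representable finite ordered set is represented by a countable algebra. By Kleene's theorem, an existential quantifier over hyperarithmetical sets applied to an arithmetical condition defines a $\Pi^1_1$ set; see Sacks~\cite{Sacks}. So the finite ordered sets represented by algebras with a hyperarithmetical code form a $\Pi^1_1$ set. If these were all the representable ones, then representability would be $\Delta^1_1$, contradicting Theorem~\ref{thm:main}(ii). A computable bound on the size of the smallest representing algebra would make finite representability decidable, contradicting Theorem~\ref{thm:main}(iii).
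\end{proof}

\end{document}
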